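\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Gorenstein Eulerian Sandpile Graphs]{The Classification of Gorenstein
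Eulerian Sandpile Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The toppling ideal of a directed multigraph is the lattice ideal of its
Laplacian. We determine which Eulerian graphs have a Gorenstein toppling ideal:
they are the graphs having a set of edges that meets every directed cycle exactly
once. The condition does not involve the edge weights, has a description by
forbidden subgraphs, and can be tested in polynomial time. Further results
include a proof that the toppling ideal is a complete intersection exactly when
the graph has directed treewidth one; a proof that the Gorenstein digraphs are
exactly those on which a Riemann-Roch theorem holds for every Eulerian weighting;
and a $g$-theorem for their superstable configurations. Both classifications hold
for all strongly connected graphs if the transposed Laplacian is used.
\end{abstract}

\maketitle

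\section{Introduction}

The firing rules of the Abelian Sandpile Model on a graph $G$ span a lattice, and
the binomial ideal of that lattice is the \emph{toppling ideal} of $G$. Cori,
Rossin, and Salvy \cite{CRS} introduced it for undirected graphs. Perkinson,
Perlman, and Wilmes \cite{PPW} extended it to directed multigraphs, and in the
last section of their paper they took up the problem of when it is Gorenstein or
a complete intersection.

They solved this problem for undirected graphs, where both properties hold only
for trees. For directed graphs they showed that the complete intersections are the
graphs having the same Laplacian lattice as a ``completely wired'' graph. They also
found a Gorenstein graph on four vertices that is not a complete intersection, and
a way of wiring Gorenstein graphs together to make larger ones. They did not obtain
a criterion for the Gorenstein property in terms of a given directed graph.

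Our purpose is to give such a criterion for Eulerian graphs, the class in which
the sandpile group does not depend on the sink. The toppling ideal of an Eulerian
graph is Gorenstein if and only if some set of edges meets every directed cycle
exactly once. Digraphs with this property are called \emph{weightable}. They have
been studied, for unrelated reasons, by Seymour \cite{Seymour} and by Berger,
Carter, and Seymour \cite{BCS}. They form a rich class, which contains every
digraph drawn in the plane so that all its directed cycles wind clockwise around
the origin.

The paper is arranged as follows. Section~2 fixes notation. In Section~3 we attach
to the unweighted digraph underlying $G$ a normal toric ring, with one variable for
each edge, whose minimal free resolution specializes to that of the toppling ideal.
The canonical module of this ring can be read from the directed cycles, and
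Theorem~\ref{thm:top} uses it to find the last module of the resolution.

Section~4 contains the main result, Theorem~\ref{thm:gor}, which classifies the
Gorenstein graphs. Theorem~\ref{thm:rr} gives a Riemann-Roch formula for them and
shows that they are the only digraphs for which such a formula holds under every
Eulerian weighting. By Corollary~\ref{cor:g}, the superstable configurations of a
Gorenstein Eulerian graph are counted by the $h$-vector of a simplicial polytope.

In Section~5 we show that the resolution factors as a tensor product whenever
deleting a vertex destroys strong connectivity. This leads to
Theorem~\ref{thm:ci}: the toppling ideal is a complete intersection if and only if
the graph has directed treewidth one. The single class of trees in the undirected
theory thus separates into two classes of digraphs.

Several of our tools are known. For undirected graphs the toric ring of Section~3
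is defined by a graphic Lawrence ideal \cite{BPS}, and the idea of reaching the
toppling ideal from it by a regular sequence is due to Mohammadi and Shokrieh
\cite{MS}. For Eulerian graphs it is the Ehrhart ring of the polytope that
T\'othm\'er\'esz \cite{Toth} used to study the greedoid polynomial. Feedback arc
sets were related to minimal recurrent configurations by Perrot and Pham \cite{PP},
and to the degree of that polynomial by K\'alm\'an and T\'othm\'er\'esz \cite{KT}.
O'Carroll and Planas-Vilanova \cite{OP} constructed free resolutions of the ideals
considered here, but these are minimal only for complete digraphs. The equivalences
among the purely graph-theoretic conditions in Theorem~\ref{thm:gor}, and between the
last two conditions in Theorem~\ref{thm:ci}, are quoted from
\cite{BCS,Seymour,Wiederrecht}.

We do not classify all Gorenstein sandpile graphs. Outside the Eulerian class every
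lattice of full rank occurs \cite[\S4]{PPW}, and the answer depends on the weights
(Example~\ref{ex:selfish}). That case remains open.

\section{Sandpiles}

\subsection{Graph theory}
A \emph{digraph} $\Gamma=(V,E)$ is finite and may have parallel edges. Loops do not
affect the Laplacian, and we exclude them. The tail and head of an edge $e$ are
$e^-$ and $e^+$. Throughout, \textbf{$\Gamma$ is strongly connected and has
$n+1\geq2$ vertices}. In particular, every edge lies on a directed cycle. Directed
cycles do not repeat vertices, and they may have length two.

For $X\subseteq V$, let $\In(X)$ and $\Out(X)$ be the sets of edges entering and
leaving $X$. We identify a set of edges with its indicator vector in $\Z^E$, and we
write $\one_X$ for the indicator vector of $X$. Define
\[
\delta\colon\Z^V\to\Z^E,\qquad \delta\sigma(e):=\sigma(e^+)-\sigma(e^-),
\]
so that $\delta\one_X=\In(X)-\Out(X)$. The lattice $\Lambda:=\im\delta$ has rank
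$n$. For $c\in\Z^E$ and a directed cycle $\gamma$, put
$c(\gamma):=\sum_{e\in\gamma}c(e)$. This number depends only on the class of $c$ in
\[
M:=\Z^E/\Lambda.
\]

\begin{lemma}\label{lem:potential}
Let $c\in\Z^E$.
\begin{enumerate}
\item The class of $c$ contains a nonnegative vector if and only if
$c(\gamma)\geq0$ for all directed cycles $\gamma$.
\item We have $c\in\Lambda$ if and only if $c(\gamma)=0$ for all directed cycles
$\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both conditions are clearly necessary. Suppose that all $c(\gamma)\geq0$. Fix a
vertex $s$, and let $\sigma(v)$ be the least total $c$-value of a directed walk from
$s$ to $v$. The minimum exists, and $\sigma(e^+)\leq\sigma(e^-)+c(e)$ for every edge.
So $c-\delta\sigma\geq0$. If all $c(\gamma)=0$, then this nonnegative vector sums to
zero on every directed cycle, and hence it vanishes.
\end{proof}

A \emph{graph} $G=(\Gamma,\wt)$ is a digraph with a positive integer weight on each
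edge. Indegrees and outdegrees are counted with weights, and $G$ is \emph{Eulerian}
if $\indeg(v)=\outdeg(v)$ for all $v$. An undirected edge is regarded as two opposite
edges of equal weight. Every $\Gamma$ has an Eulerian weighting, for instance the sum
of all its directed cycles.

\subsection{Toppling ideals}
Define $\eta\colon\Z^E\to\Z V$ by $\eta(e):=\wt(e)\,e^+$, and let
$\Lap:=\eta(\Lambda)$. This lattice is spanned by the vectors
\begin{equation}\label{eq:fire}
\eta\delta\one_u=\indeg(u)\,u-\sum_{e^-=u}\wt(e)\,e^+,\qquad u\in V.
\end{equation}

\begin{definition}
Let $S:=\C[x_v:v\in V]$. The \emph{toppling ideal} of $G$ is
\[
I_G:=(x^D-x^{D'}:D,D'\in\N V,\ D-D'\in\Lap)\subset S.
\]
We call $G$ \emph{Gorenstein}, or a \emph{complete intersection}, if $S/I_G$ has that
property.
\end{definition}

If $G$ is Eulerian, then \eqref{eq:fire} is the usual rule for firing $u$. So $\Lap$
is the Laplacian lattice and $I_G$ is the homogeneous toppling ideal of \cite{PPW}.
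This is our main case. If $G$ is not Eulerian, then $\Lap$ is spanned by the rows,
rather than the columns, of the Laplacian matrix that \cite{PPW} assigns to the
reverse of $G$. The ideal then differs from the one in \cite{PPW}, and it is of the
kind studied in \cite{OP}. We allow this case because the proofs are the same and
because it includes the ideals of many monomial curves.

\begin{remark}
Take a sandpile graph whose sink $s$ has no outgoing edges and which has no
\emph{selfish} vertices, meaning that $\indeg(v)\leq\outdeg(v)$ for all $v\neq s$.
Adding an edge of weight $\outdeg(v)-\indeg(v)$ from $s$ to $v$, whenever this number
is positive, makes the graph Eulerian and does not change its Laplacian lattice. Our
results therefore apply to all such sandpile graphs.
\end{remark}

For $\sigma\in\Z^V$ we have
\begin{equation}\label{eq:lap}
\eta\delta\sigma(v)=\sum_{e^+=v}\wt(e)\bigl(\sigma(v)-\sigma(e^-)\bigr).
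\end{equation}
If this vanishes for all $v$, then no edge enters the set where $\sigma$ is largest,
so $\sigma$ is constant. Thus $\Lap$ has rank $n$, and $S/I_G$ has dimension $1$.

The ideal is positively graded. Let $w_{uv}$ be the total weight of the edges from
$u$ to $v$. The matrix $(w_{uv}/\indeg(v))$ is irreducible and its columns sum to $1$,
so it fixes a positive rational vector. It follows that there are positive integers
$q_v$ with $\indeg(u)q_u=\sum_vw_{uv}q_v$ for all $u$. By \eqref{eq:fire}, the ideal
$I_G$ is homogeneous for $\deg x_v=q_v$. For Eulerian graphs we take $q_v=1$.

\subsection{Divisors}
A \emph{divisor} is an element of $\Z V$, and $\Cl(G):=\Z V/\Lap$ is the \emph{class
group}. We write $D\sim D'$ when $D-D'\in\Lap$. A divisor is \emph{winnable} if it is
equivalent to a nonnegative one. An unwinnable divisor $\nu$ is \emph{maximal} if
$\nu+v$ is winnable for every $v\in V$.

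The ring $S/I_G$ is graded by $\Cl(G)$. Let $\beta_{i,D}$ be its graded Betti numbers,
with $i=1$ counting generators of $I_G$, and let $\beta_i:=\sum_D\beta_{i,D}$. By
Hochster's formula \cite[Theorem~9.2]{MillerSturmfels}, the number $\beta_{i,D}$ is the
dimension of the $(i-1)$-th reduced homology of the complex
$\{W\subseteq V:\text{$D-\one_W$ is winnable}\}$. A complex on $n+1$ vertices has
homology in dimension $n-1$ only when it is the boundary of the simplex. Hence, as in
\cite[\S7]{PPW},
\begin{equation}\label{eq:hochster}
\beta_{n,D}=
\begin{cases}
1&\text{if $D-\one_V$ is a maximal unwinnable divisor,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\section{Resolutions}

\subsection{The universal toppling ideal}
Let $T:=\C[y_e:e\in E]$.

\begin{definition}
The \emph{universal toppling ideal} of $\Gamma$ is the lattice ideal $J_\Gamma\subset T$
of $\Lambda$. We write $R_\Gamma:=T/J_\Gamma$.
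\end{definition}

The ring $R_\Gamma$ is graded by $M$. For any weighting, it is also positively graded
by $\deg y_e=\wt(e)q_{e^+}$. It is related to the toppling ideal by the homomorphism
\[
\phi\colon T\to S,\qquad y_e\mapsto x_{e^+}^{\wt(e)},
\]
which sends $y^c$ to $x^{\eta(c)}$.

\begin{lemma}\label{lem:cuts}
The ideal $J_\Gamma$ is generated by the \emph{cut binomials}
\[
y^{\In(X)}-y^{\Out(X)},\qquad X\subseteq V,
\]
and $I_G$ is generated by their images under $\phi$.
\end{lemma}
\begin{proof}
Suppose that $c$ and $c-\delta\sigma$ are both nonnegative, with $\sigma$ not constant.
Let $X$ be the set where $\sigma$ is largest. For $e\in\In(X)$ we have
$c(e)\geq\delta\sigma(e)\geq1$. So $y^{\In(X)}$ divides $y^c$, and modulo a cut binomial
we may replace $c$ by $c-\delta\one_X\geq0$. This replaces $\sigma$ by $\sigma-\one_X$,
and induction on $\max\sigma-\min\sigma$ proves the first claim.

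Now suppose that the divisors $D$ and $D-\eta\delta\sigma$ are nonnegative, and define
$X$ in the same way. For $v\in X$, equation \eqref{eq:lap} gives
$D(v)\geq\eta\delta\sigma(v)\geq\eta(\In(X))(v)$. Off $X$, the divisor $\eta(\In(X))$
vanishes. So $\phi(y^{\In(X)})$ divides $x^D$, and the same induction applies.
\end{proof}

\begin{definition}
A class $c\in M$ is a \emph{feedback class} if $c(\gamma)\geq1$ for every directed cycle
$\gamma$. It is \emph{minimal} if there is no other feedback class $c'$ with
$c'(\gamma)\leq c(\gamma)$ for all $\gamma$.
\end{definition}

By Lemma~\ref{lem:potential}(2), a class is determined by its values on directed cycles.
So every feedback class lies above a minimal one.

We need the following theorem of Hochster, Danilov, and Stanley
\cite[\S6.3]{BH}. Let $Q$ be the set of all lattice points of a pointed rational cone
of full dimension. Then $\C[Q]$ is Cohen-Macaulay, and its canonical module, with the
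grading by the lattice, is the ideal spanned by the lattice points in the interior of
the cone.

\begin{prop}\label{prop:toric}
The ring $R_\Gamma$ is Cohen-Macaulay of codimension $n$ in $T$. Its canonical module has
one minimal generator in degree $c$ for each minimal feedback class $c$, and no others.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:potential}(2), the group $M$ is free. We have $R_\Gamma=\C[Q]$, where
$Q$ is the image of $\N^E$ in $M$. By Lemma~\ref{lem:potential}(1),
\[
Q=\{c\in M:c(\gamma)\geq0\text{ for all directed cycles $\gamma$}\}.
\]
Thus $Q$ is the set of all lattice points of a rational cone. The cone has full dimension
because $Q$ generates $M$, and it is pointed by Lemma~\ref{lem:potential}(2). Each
$\gamma$ is a nonzero functional on $M$, so the interior is where all the defining
inequalities are strict. The interior lattice points are therefore the feedback classes.
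Such a class is a minimal generator of the canonical module exactly when it is not the sum
of a feedback class and a nonzero element of $Q$, that is, when it is minimal.
\end{proof}

\subsection{Specialization}
The map $\eta$ induces a homomorphism $M\to\Cl(G)$, which we also denote by $\eta$.

\begin{prop}\label{prop:special}
Let $\mathbf F$ be the minimal free resolution of $R_\Gamma$ over $T$. For every weighting
of $\Gamma$, the complex $\mathbf F\otimes_TS$ is the minimal free resolution of $S/I_G$
over $S$. A summand $T(-a)$ of $\mathbf F$ becomes $S(-\eta(a))$.
\end{prop}
\begin{proof}
The ring $R_\Gamma\otimes_\C S$ is positively graded and Cohen-Macaulay, of dimension
\[
(|E|-n)+(n+1)=|E|+1.
\]
Consider the $|E|$ homogeneous elements $z_e:=y_e-x_{e^+}^{\wt(e)}$. By
Lemma~\ref{lem:cuts}, the quotient of $R_\Gamma\otimes_\C S$ by the $z_e$ is $S/I_G$, which
has dimension $1$. So the $z_e$ form a regular sequence on $R_\Gamma\otimes_\C S$. They are
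also a regular sequence on $T\otimes_\C S$, with quotient $S$. Therefore the resolution
$\mathbf F\otimes_\C S$ stays exact modulo the $z_e$, where it becomes
$\mathbf F\otimes_TS$. The entries of its matrices have no constant terms, so it is minimal.
\end{proof}

In particular, the $\beta_i$ depend only on $\Gamma$, and we write them as
$\beta_i(\Gamma)$. The graph $G$ is Gorenstein if and only if $\beta_n(\Gamma)=1$. It is a
complete intersection if and only if $\beta_1(\Gamma)=n$.

\begin{theorem}\label{thm:top}
The map
\[
c\mapsto\nu_c:=\eta(E-c)-\one_V
\]
is a bijection from the minimal feedback classes of $\Gamma$ to the classes of maximal
unwinnable divisors on $G$. The common cardinality of these sets is $\beta_n(\Gamma)$.
\end{theorem}
\begin{proof}
Here $E\in\Z^E$ is the all-ones vector. The canonical module of $R_\Gamma$ is
$\Ext^n_T(R_\Gamma,T(-E))$, and the dual of $\mathbf F$ is its minimal free resolution. By
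Proposition~\ref{prop:toric}, the last module of $\mathbf F$ is therefore
$\bigoplus_cT(-(E-c))$, summed over the minimal feedback classes. By
Proposition~\ref{prop:special}, the last module in the resolution of $S/I_G$ is
$\bigoplus_cS(-\eta(E-c))$. Now compare with \eqref{eq:hochster}.
\end{proof}

\section{Gorenstein toppling ideals}

\subsection{The classification}
\begin{definition}
The digraph $\Gamma$ is \emph{weightable} if there is a set $F\subseteq E$ that contains
exactly one edge of each directed cycle.

A \emph{weak $k$-double-cycle} is a union of directed cycles $C_1,\dots,C_k$, indexed modulo
$k$, such that no vertex lies on three of them, each $C_i\cap C_{i+1}$ is a directed path
(possibly a single vertex), and $C_i$ is disjoint from $C_j$ unless $j\in\{i-1,i,i+1\}$.
\end{definition}

An undirected cycle of length $k\geq3$, for example, is a weak $k$-double-cycle made of $k$
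directed cycles of length two. Weightability is unaffected by merging parallel edges, since
$F$ must contain all or none of each parallel class.

\begin{theorem}\label{thm:gor}
Let $G=(\Gamma,\wt)$ be a strongly connected graph. The following are equivalent:
\begin{enumerate}
\item\label{g1} $G$ is Gorenstein;
\item\label{g2} $\Gamma$ is weightable;
\item\label{g3} $\Gamma$ contains no weak $k$-double-cycle with $k\geq3$;
\item\label{g4} for any three vertices, all directed cycles through the three of them visit
them in the same cyclic order.
\end{enumerate}
These conditions can be tested in polynomial time.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:top}, condition (\ref{g1}) says that $\Gamma$ has exactly one minimal
feedback class.

Suppose that $F$ meets every directed cycle exactly once. Then $F$ represents a feedback
class, and every feedback class $c$ satisfies $c(\gamma)\geq1=F(\gamma)$ for all $\gamma$. So
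the class of $F$ is the only minimal one.

Conversely, suppose that $c_0$ is the only minimal feedback class, so that every feedback
class lies above $c_0$. Given a directed cycle $\gamma$, order $V$ by listing the vertices of
$\gamma$ first, in the order in which $\gamma$ visits them. Let $B$ be the set of edges that
point backwards in this order. Every directed cycle meets $B$, so $B$ represents a feedback
class, and $B(\gamma)=1$. Hence $c_0(\gamma)=1$. This holds for every $\gamma$. By
Lemma~\ref{lem:potential}, the class $c_0$ has a nonnegative representative. Each edge lies on
a directed cycle, so the entries of this representative are $0$ or $1$, and its support is the
required set $F$. This proves that (\ref{g1}) and (\ref{g2}) are equivalent.

The rest is graph theory. Seymour \cite[6.3]{Seymour} proves that a digraph has real edge
values summing to $1$ on every directed cycle if and only if (\ref{g3}) holds. Berger, Carter,
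and Seymour \cite{BCS} record that this property is equivalent to (\ref{g2}) and to
(\ref{g4}), and they give a polynomial-time test for it.
\end{proof}

For an undirected graph, condition (\ref{g3}) says that the graph is a tree once parallel edges
are merged. This recovers the undirected classification in \cite[\S8]{PPW}.

\begin{example}\label{ex:antiprism}
For $m\geq4$, let $\Gamma_m$ have vertex set $\Z/m\Z$ and edges $i\to i+1$ and $i\to i+2$. Place
the vertices around a circle. The gap between $i$ and $i+1$ is crossed by three edges, and a
directed cycle crosses every gap the same number of times. The edge $i\to i+1$ shares its head
with one of the other two edges and its tail with the other. So a directed cycle that winds more
than once must use all the edges $i\to i+2$.

If $m$ is even, those edges form two disjoint cycles. Every directed cycle then winds exactly
once, and we may take $F$ to be the three edges crossing one gap. Thus every weighting of
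$\Gamma_m$ is Gorenstein when $m$ is even. None is a complete intersection, by
Lemma~\ref{lem:prime} below.

With unit weights, $\Gamma_4$ has toppling ideal
\[
(x_0^2-x_1x_2,\ x_1^2-x_2x_3,\ x_2^2-x_3x_0,\ x_3^2-x_0x_1,\ x_0x_2-x_1x_3).
\]
After renaming the variables, this is the Gorenstein ideal found in \cite[\S7]{PPW}. With
arbitrary weights, the eight edges of $\Gamma_4$ supply the eight exponents in Bresinsky's
description \cite{Bresinsky} of the Gorenstein monomial curves in affine $4$-space that are not
complete intersections.
\end{example}

\begin{example}\label{ex:selfish}
For the toppling ideal of \cite{PPW}, the Eulerian hypothesis cannot be dropped. Take vertices
$a,b,c$, with edges $a\to b$ and $c\to b$ of weight $3$ and edges $b\to a$ and $b\to c$ of weight
$1$. The underlying digraph is weightable. The Laplacian lattice in the sense of \cite{PPW} is
spanned by $3a-3b$, $3c-3b$, and $2b-a-c$. Its ideal defines three noncollinear points in the
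plane, so it is not Gorenstein.
\end{example}

\subsection{Riemann-Roch}
In this subsection and the next, $G$ is Eulerian. Equivalent divisors then have the same degree
$\deg D=\sum_vD(v)$. The \emph{rank} of a divisor is defined, following Baker and Norine
\cite{BN}, by
\[
r(D)+1:=\min\{\deg Z:\text{$Z\geq0$ and $D-Z$ is unwinnable}\}.
\]

\begin{definition}
The graph $G$ \emph{satisfies Riemann-Roch} if there are a divisor $K$ and an integer $g$ such
that
\begin{equation}\label{eq:rr}
r(D)-r(K-D)=\deg D+1-g
\end{equation}
for all divisors $D$. It is \emph{level} if all its maximal unwinnable divisors have the same
degree.
\end{definition}

Undirected graphs satisfy Riemann-Roch \cite{BN}. For other lattices, the formula is known to be
equivalent to levelness together with a reflection symmetry \cite{AM,AB}. Hujter and
T\'othm\'er\'esz \cite{HT} showed that the formula with the classical canonical divisor holds for
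an Eulerian graph only if the graph is undirected, and they gave directed examples with other
canonical divisors. The next theorem finds all the digraphs for which the formula holds
regardless of the weights. The passage between \eqref{eq:rr} and maximal unwinnable divisors in
its proof is the standard one from \cite{BN,AM}.

\begin{theorem}\label{thm:rr}
The following are equivalent for a strongly connected digraph $\Gamma$:
\begin{enumerate}
\item\label{r1} $\Gamma$ is weightable;
\item\label{r2} every Eulerian weighting of $\Gamma$ satisfies Riemann-Roch;
\item\label{r3} every Eulerian weighting of $\Gamma$ is level.
\end{enumerate}
If $F$ meets each directed cycle exactly once, then \eqref{eq:rr} holds with
\[
K=2\sum_{e\notin F}\wt(e)\,e^+-2\cdot\one_V,\qquad g=\sum_{e\notin F}\wt(e)-n.
\]
If $\Gamma$ is not weightable, the Eulerian weightings that satisfy Riemann-Roch lie in a proper
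linear subspace of the span of all Eulerian weightings.
\end{theorem}
\begin{proof}
Assume (\ref{r1}), and put $\nu:=\eta(E-F)-\one_V$. Then $K=2\nu$ and $g=\deg\nu+1$. By
Theorem~\ref{thm:top} and the proof of Theorem~\ref{thm:gor}, the class of $\nu$ is the only maximal
unwinnable class. There are finitely many classes of each degree, so all divisors of large degree
are winnable. Thus every unwinnable divisor lies below a maximal one. It follows that $D$ is
unwinnable if and only if $D\leq\nu'$ for some $\nu'\sim\nu$. Writing $\deg^+$ for the sum of the
positive coefficients, we get
\[
r(D)+1=\min_{\nu'\sim\nu}\deg^+(D-\nu').
\]
The map $\nu'\mapsto K-\nu'$ permutes the class of $\nu$, so
\[
r(K-D)+1=\min_{\nu'\sim\nu}\deg^+(\nu'-D).
\]
For each $\nu'$ we have $\deg^+(D-\nu')-\deg^+(\nu'-D)=\deg D-\deg\nu$. Subtracting the two minima
gives \eqref{eq:rr}. This proves (\ref{r2}).

Next we show that Riemann-Roch implies level. Let $\nu$ be a maximal unwinnable divisor. By
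\eqref{eq:rr}, the number $k:=r(K-\nu)$ equals $g-2-\deg\nu$. Suppose that $k\geq0$. Choose $Z\geq0$
of degree $k+1$ with $K-\nu-Z$ unwinnable, and let $v$ be in the support of $Z$. Then
$r(K-\nu-v)\leq k-1$, and \eqref{eq:rr} gives
\[
r(\nu+v)=r(K-\nu-v)-k\leq-1.
\]
This contradicts the maximality of $\nu$. So $k=-1$ and $\deg\nu=g-1$. Hence (\ref{r2}) implies
(\ref{r3}).

Finally, suppose that $\Gamma$ is not weightable. Then it has two distinct minimal feedback classes,
represented by vectors $c$ and $c'$. By Theorem~\ref{thm:top}, a level weighting must satisfy
\begin{equation}\label{eq:linear}
0=\deg\nu_{c'}-\deg\nu_c=\sum_e\wt(e)\bigl(c(e)-c'(e)\bigr).
\end{equation}
By Lemma~\ref{lem:potential}(2), there is a directed cycle $\gamma$ with $c(\gamma)\neq c'(\gamma)$.
Adding $\gamma$ to an Eulerian weighting gives another Eulerian weighting and changes the right side
of \eqref{eq:linear}. So \eqref{eq:linear} is a nontrivial linear condition on Eulerian weightings.
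This shows that (\ref{r3}) implies (\ref{r1}), and it proves the last assertion.
\end{proof}

\subsection{The $h$-vector}
The Hilbert series of $S/I_G$ has the form $(h_0+h_1t+\dots+h_\ell t^\ell)/(1-t)$ with $h_\ell\neq0$.
For any choice of sink, $h_i$ is the number of superstable configurations of degree $i$
\cite[\S6]{PPW}. We call $(h_0,\dots,h_\ell)$ the \emph{$h$-vector} of $G$.

Bruns and R\"omer \cite{BR} proved that if a lattice polytope has a Gorenstein Ehrhart ring and a
regular unimodular triangulation, then the numerator of its Ehrhart series satisfies the conditions
of the $g$-theorem. That is, its coefficients form the $h$-vector of a simplicial polytope.

\begin{cor}\label{cor:g}
The $h$-vector of an Eulerian graph is symmetric if and only if the underlying digraph is weightable.
In that case it is the $h$-vector of a simplicial polytope, and in particular it is unimodal.
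\end{cor}
\begin{proof}
A toppling ideal is Gorenstein exactly when its $h$-vector is symmetric \cite[\S8]{PPW}. So the first
statement follows from Theorem~\ref{thm:gor}.

For the second, replace each edge by parallel edges of weight $1$. This changes neither $I_G$ nor
weightability. Now all the $y_e$ have degree $1$, and by Proposition~\ref{prop:special} the Hilbert
series of $R_\Gamma$ is $\sum_ih_it^i/(1-t)^{|E|-n}$. Let $P\subset M\otimes\R$ be the convex hull of
the classes of the edges. The proof of Proposition~\ref{prop:toric} shows that $R_\Gamma$ is the
Ehrhart ring of $P$, and this ring is Gorenstein.

A set of edges maps to a basis of $M\otimes\R$ exactly when its complement is a spanning tree, ignoring
directions. Every class in $M$ has a unique integral representative vanishing on a given spanning tree.
So each such basis is a basis of $M$, and every triangulation of $P$ with vertices among the classes of
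the edges is unimodular. Choose a regular one and apply \cite{BR}.
\end{proof}

For undirected graphs, the $h$-vector is a pure $O$-sequence by a theorem of Merino \cite{Merino}, and
it is log-concave by a theorem of Huh \cite{Huh}. Neither property extends to Eulerian graphs.

\begin{example}
With unit weights, $\Gamma_4$ has $h$-vector $(1,3,1)$. This is not a pure $O$-sequence, since a monomial
of degree two involves at most two variables.

Now add a directed $4$-cycle of weight $2$ to the undirected complete graph on four vertices. The
resolution in \cite{OP}, which is indexed by cyclically ordered partitions of the vertex set, gives
\[
(1-t)^3\sum_ih_it^i=1-4t^5-2t^6+4t^7-2t^8+8t^9-4t^{10}-t^{12}.
\]
So the $h$-vector is $(1,3,6,10,15,17,14,10,3,1)$. It is not log-concave, since $3^2<10\cdot1$.
\end{example}

\begin{question}
Is the $h$-vector of every Eulerian graph unimodal?
\end{question}

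\section{Complete intersections}

\subsection{Splitting at a vertex}
\begin{definition}
The digraph $\Gamma$ is \emph{prime} if $\Gamma-u$ is strongly connected for every vertex $u$. (A single
vertex counts as strongly connected.)

If $\Gamma-u$ is not strongly connected, we can write $V\setminus\{u\}=X\sqcup Y$ with $X$ and $Y$ nonempty
and with no edge from $Y$ to $X$. Let $\Gamma_X$ be obtained by merging all of $Y$ into $u$, and let
$\Gamma_Y$ be obtained by merging all of $X$ into $u$. Loops are discarded and parallel edges are kept. We
say that $\Gamma$ \emph{splits} into $\Gamma_X$ and $\Gamma_Y$.
\end{definition}

Both pieces are strongly connected and have fewer vertices than $\Gamma$. So repeated splitting ends in
prime digraphs, which we call \emph{prime factors} of $\Gamma$.

\begin{theorem}\label{thm:split}
If $\Gamma$ splits into $\Gamma_X$ and $\Gamma_Y$, then
\[
\sum_i\beta_i(\Gamma)t^i=\Bigl(\sum_i\beta_i(\Gamma_X)t^i\Bigr)\Bigl(\sum_i\beta_i(\Gamma_Y)t^i\Bigr).
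\]
In particular, $\Gamma$ is Gorenstein if and only if both pieces are, and it is a complete intersection if
and only if both pieces are.
\end{theorem}
\begin{proof}
The edge set $E_X$ of $\Gamma_X$ consists of the edges of $\Gamma$ with an end in $X$, and likewise for $E_Y$.
So $E=E_X\cup E_Y$. Complementary sets have the same cut binomial up to sign. Hence $J_{\Gamma_X}$ is generated
by the cut binomials of the subsets of $X$, and these are also cut binomials of $\Gamma$. The same holds for $Y$.

We claim that $J_\Gamma=J_{\Gamma_X}T+J_{\Gamma_Y}T$. It suffices to treat the cut binomial of a set $Z$ with
$u\notin Z$. Put $Z_1=Z\cap X$ and $Z_2=Z\cap Y$, and let $B$ be the set of edges from $Z_1$ to $Z_2$. There are no
edges from $Z_2$ to $Z_1$. Modulo the cut binomials of $Z_1$ and $Z_2$,
\begin{align*}
y^{\In(Z)}=y^{\In(Z_1)}\,y^{\In(Z_2)-B}
&\equiv y^{\Out(Z_1)}\,y^{\In(Z_2)-B}\\
&=y^{\Out(Z_1)-B}\,y^{\In(Z_2)}
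\equiv y^{\Out(Z_1)-B}\,y^{\Out(Z_2)}=y^{\Out(Z)}.
\end{align*}
This proves the claim.

Thus $R_\Gamma$ is obtained from $R_{\Gamma_X}\otimes_\C R_{\Gamma_Y}$ by identifying the two copies of $y_e$ for
each $e\in E_X\cap E_Y$. Grade both factors by a positive grading of $T$ for which $J_\Gamma$ is homogeneous. The
tensor product is Cohen-Macaulay of dimension
\[
(|E_X|-|X|)+(|E_Y|-|Y|)=(|E|-n)+|E_X\cap E_Y|,
\]
while $R_\Gamma$ has dimension $|E|-n$. So the differences of the identified variables form a regular sequence. As in
Proposition~\ref{prop:special}, the tensor product of the minimal resolutions of the two factors specializes to the
minimal resolution of $R_\Gamma$.

It follows that $\beta_n(\Gamma)=\beta_{|X|}(\Gamma_X)\,\beta_{|Y|}(\Gamma_Y)$, and that
\[
\beta_1(\Gamma)-n=\bigl(\beta_1(\Gamma_X)-|X|\bigr)+\bigl(\beta_1(\Gamma_Y)-|Y|\bigr).
\]
Both summands are nonnegative, which gives the last statement.
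\end{proof}

\begin{lemma}\label{lem:prime}
A prime digraph is a complete intersection if and only if it has two vertices.
\end{lemma}
\begin{proof}
With two vertices, there is only one nonzero cut binomial up to sign. Suppose that $\Gamma$ is prime and has at least
three vertices. We show that $\beta_1(\Gamma)\geq n+1$.

Fix $v\in V$, and suppose that $c=\In(v)-\delta\sigma$ is nonnegative. Then $\delta\sigma\leq0$ on the edges of
$\Gamma-v$. Since $\Gamma-v$ is strongly connected, $\sigma$ is constant on $V\setminus\{v\}$. So
$c=(1-k)\In(v)+k\Out(v)$ for an integer $k$, which must be $0$ or $1$. Thus $y^{\In(v)}$ and $y^{\Out(v)}$ are the only
monomials of their $M$-degree. They have no common factor, so their difference is not a combination of multiples of
binomials of lower degree. Hence $J_\Gamma$ has a minimal generator in this degree.

If distinct vertices $v$ and $w$ gave the same degree, then $\In(v)=\Out(w)$ and $\Out(v)=\In(w)$. No edge would leave
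$\{v,w\}$, which is impossible. So we have found minimal generators in $n+1$ different degrees.
\end{proof}

The digraphs $\Gamma_m$ of Example~\ref{ex:antiprism} are prime. So there are infinitely many prime Gorenstein digraphs,
and no finite list of pieces yields all the Gorenstein digraphs by reversing the splitting operation.

\subsection{The classification}
Call a tree $\tau$ with vertex set $V$ a \emph{host tree} for $\Gamma$ if the vertices of every directed cycle of $\Gamma$
induce a connected subgraph of $\tau$. The edges of $\tau$ need not be edges of $\Gamma$. Wiederrecht \cite{Wiederrecht}
proved that a strongly connected digraph with at least two vertices has directed treewidth one if and only if its cycle
hypergraph is a hypertree, that is, if and only if it has a host tree. He also described these digraphs by forbidden
butterfly minors.

\begin{theorem}\label{thm:ci}
Let $G=(\Gamma,\wt)$ be a strongly connected graph. The following are equivalent:
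\begin{enumerate}
\item\label{c1} $G$ is a complete intersection;
\item\label{c2} in some (equivalently, every) sequence of splittings of $\Gamma$, all the prime factors have two vertices;
\item\label{c3} $\Gamma$ has a host tree;
\item\label{c4} $\Gamma$ has directed treewidth one.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:split} and Lemma~\ref{lem:prime} show that (\ref{c1}) is equivalent to each version of (\ref{c2}). The
equivalence of (\ref{c3}) and (\ref{c4}) is Wiederrecht's theorem. To link (\ref{c2}) with (\ref{c3}), we check that having
a host tree obeys the same two rules as being a complete intersection.

First let $\Gamma$ be prime. If it has two vertices, it has a host tree. Suppose that it has more, and let $\tau$ be any tree
on $V$. Let $v$ be a leaf of $\tau$, with neighbor $u$. Since $\Gamma-u$ is strongly connected and has at least two vertices,
some directed cycle contains $v$ but not $u$. Its vertex set is disconnected in $\tau$. So there is no host tree.

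Now let $\Gamma$ split at $u$ into $\Gamma_X$ and $\Gamma_Y$. No edge goes from $Y$ to $X$. So a directed cycle of $\Gamma$
either lies in $X$, or lies in $Y$, or consists of $u$, then a path in $X$, then a path in $Y$, where one of the two paths may
be empty. If such a cycle $\gamma$ meets $X$, then its vertices in $X\cup\{u\}$ form a directed cycle of $\Gamma_X$.

Every directed cycle of $\Gamma_X$ arises in this way. The only case to check is that of a cycle whose last edge comes from an
edge of $\Gamma$ ending at some $y\in Y$. We complete it by a shortest directed path from $y$ to $u$, and this path cannot meet
$X$. The corresponding statements hold for $\Gamma_Y$, using a shortest path from $u$ to a vertex of $X$, which cannot meet $Y$.

It follows that host trees for $\Gamma_X$ and $\Gamma_Y$, glued at $u$, form a host tree for $\Gamma$. Conversely, let $\tau$ be a
host tree for $\Gamma$, rooted at $u$. Define a tree $\tau_X$ on $X\cup\{u\}$ by joining each $x\in X$ to its nearest proper
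ancestor in $X\cup\{u\}$. A directed cycle contained in $X$ remains connected in $\tau_X$, because edges of $\tau$ within $X$ are
kept. The vertex set of a directed cycle through $u$ is closed under taking ancestors in $\tau$, so its intersection with
$X\cup\{u\}$ is closed under taking ancestors in $\tau_X$. Thus $\tau_X$ is a host tree for $\Gamma_X$, and the same construction
works for $\Gamma_Y$.

Induction on the number of vertices now shows that (\ref{c2}) and (\ref{c3}) are equivalent.
\end{proof}

\end{document}
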